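\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Otilde}{\tilde{O}}
\newcommand{\NN}[1]{#1\text{-}\mathrm{NN}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\polylog}{polylog}

\title{Approximate Chromatic $k$-Nearest Neighbor Queries\\ in Logarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chromatic $k$-nearest neighbor ($k$-NN) query on $n$ colored points specifies a point $q$ and an integer $k$. Its answer is the most common color among the $k$ neighbors of $q$. With near-linear space, the best known query time in the plane is $\Otilde(n^{1/2})$, even if any color with at least $1-\eps$ times the largest frequency is accepted.

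We improve this exponentially. For the $L_1$ and $L_\infty$ metrics we answer the same queries in $O(\log^2 n\log\log n)$ time. For the Euclidean metric we answer them in $O(\log n)$ time, provided that $k$ may be replaced by some $k'\in[k,(1+\delta)k]$. Both data structures have near-linear size, for any number of colors and with $k$ given at query time. Reductions from range counting and Boolean matrix multiplication indicate that the Euclidean result needs both $\delta>0$ and $\eps>0$. In $\R^d$ we obtain polylogarithmic query time with roughly $n^{d-1}$ space, which matches a reduction from point-hyperplane incidence queries in $\R^{d-1}$. Finally, range mode queries with arbitrary disks have a threshold at approximation ratio $1/2$. Every smaller ratio is attainable in polylogarithmic time and near-linear space, and every larger ratio is as hard as point-line incidence queries.
\end{abstract}

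\section{Introduction}
\label{sec:intro}

A $k$-nearest neighbor classifier labels a new item by a plurality vote among the $k$ training items that resemble it most~\cite{CH67}. In geometric terms, we are given a set $P$ of $n$ colored points in $\R^d$. A \emph{chromatic $k$-NN query} $(q,k)$ asks for the most frequent color in the set $\NN{k}(q)$ of the $k$ points of $P$ nearest to $q$. Listing the voters takes $\Omega(k)$ time, although only the winner is wanted. Tabulating the winners in the order-$k$ Voronoi diagram may take quadratic space, already in the plane. For $k=1$, on the other hand, the planar problem can be solved with linear space and $O(\log n)$ query time. We ask to what extent such bounds can be had for all $k$.

Mount et al.~\cite{MNSW00} gave a data structure for constantly many colors and constant $k$, whose query time depends on how clear the vote is. The first bounds that are sublinear for every $k$ and every number of colors are due to van der Horst, L\"offler, and Staals~\cite{HLS22}. In the plane and with near-linear space, they answer queries in $\Otilde(n^{5/6})$ time for the $L_2$ metric and in $\Otilde(n^{2/3})$ time for the $L_\infty$ metric. If the frequency of the reported color may fall short of the maximum by a factor $1-\eps$, both bounds drop to $\Otilde(n^{1/2})$. They ask whether approximate queries can be answered faster, and suggest using a range that contains only approximately $k$ points. They also point out that it is unclear how to retain an approximation guarantee in that case. Indeed, the winning color may have far fewer than $\delta k$ votes, so a small relative change in the set of voters can alter the outcome completely.

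We use the following definitions. For a set $S$ of colored points, let $f_c(S)$ be the number of points of color $c$ in $S$, and let $f^*(S)=\max_c f_c(S)$. A color $c$ is a \emph{$\beta$-mode} of $S$ if $f_c(S)\ge\beta f^*(S)$. An \emph{$(\eps,\delta)$-approximate} chromatic $k$-NN query must return a $(1-\eps)$-mode of $\NN{k'}(q)$ for some $k'\le n$ with $k\le k'\le(1+\delta)k$. Thus the voters are the true nearest neighbors of $q$, and the error is measured relative to the winning frequency, however small that is. The approximate queries of~\cite{HLS22} are the case $\delta=0$.

\paragraph{Our approach.}
As in~\cite{HLS22}, we first find a range and then find its mode. Taken separately, both steps appear to need polynomial time in the Euclidean plane. Slack in $k$ clearly helps with the first step. Our main observation is that it also removes the obstacle in the second. The slack lets us choose the disk around $q$ so that its boundary passes through one of a few preselected input points, which we call \emph{pivots}. An inversion centered at a pivot turns all disks through it into halfplanes. For halfplanes, approximate modes are described by lower envelopes of segments, which have near-linear complexity. For disks they are described by lower envelopes of triangles, which may have quadratic complexity. Shallow cuttings keep the total size of all the halfplane instances near-linear.

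\paragraph{Range mode queries.}
Chan et al.~\cite{CDLMW14} gave data structures for exact range mode queries in arrays, boxes, and halfspaces, together with a reduction from Boolean matrix multiplication. For halfspaces in $\R^d$, their trade-off reaches polylogarithmic query time at about $n^d$ space, which means $n^{d+1}$ space for balls. Approximate modes in arrays can be found in logarithmic time or better~\cite{BKMT05,EHMNS19}. For disks and squares, the fastest near-linear space solutions we know of are those of~\cite{HLS22}. Afshani et al.~\cite{ACBW23} estimate all frequencies in a disk containing $k$ points in $O(\log n+1/\eps)$ time, but with \emph{additive} error $\eps k$. For constant $\eps$ this identifies an approximate mode only if $f^*=\Omega(k)$.

\begin{table}[t]
\centering
\begin{tabular}{lllll}
\toprule
Dimension & Metric & Guarantee & Space & Query time\\
\midrule
$d=2$ & $L_2$ & $(\eps,\delta)$ & $O(n\,\alpha(n)\log n)$ & $O(\log n)$\\
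 & $L_1,L_\infty$ & $(\eps,0)$ & $\Otilde(n)$ & $O(\log^2 n\log\log n)$\\
 & $L_m$ & $(\eps,\delta)$, w.h.p. & $\Otilde(n)$ & $O(\log n)$\\
 & $L_2$ & $\frac{1-\eps}{2}$-mode of any disk & $O(n\log n)$ & $O(\log^2 n\log\log n)$\\
\midrule
$d\ge3$ & $L_2$ & $(\eps,\delta)$ & $O(n^{d-1+\gamma})$ & $O(\polylog n)$\\
\bottomrule
\end{tabular}
\caption{The new data structures, for constant $\eps,\delta>0$. The previous query time for $L_2$ and $L_\infty$ in the plane is $\Otilde(n^{1/2})$, with guarantee $(\eps,0)$~\cite{HLS22}.}
\label{tbl:upper}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{ll}
\toprule
Euclidean problem & Is at least as hard as\\
\midrule
$\eps=\delta=0$ in $\R^d$, two colors & range counting with balls in $\R^d$\\
$\delta=0$ in $\R^d$, any fixed $\eps<1$ & range counting with halfspaces in $\R^d$\\
$\eps=0$ in $\R^2$, any $\delta\le1$ & exact range mode queries in arrays\\
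$\eps<1/2$ in $\R^d$, any $\delta\le1$ & point-hyperplane incidence in $\R^{d-1}$\\
$\beta$-mode of a disk, $\beta>1/2$ & point-line incidence\\
\bottomrule
\end{tabular}
\caption{The reductions of Section~\ref{sec:lower}. Each loses at most polylogarithmic factors.}
\label{tbl:lower}
\end{table}

\paragraph{Results and organization.}
Table~\ref{tbl:upper} lists our data structures. Section~\ref{sec:finding} shows how to find a pivot. Section~\ref{sec:mode} treats range mode queries and contains our main result, Theorem~\ref{thm:main}, which gives $O(\log n)$ query time in the Euclidean plane. It follows that for every $q$, and all but an arbitrarily small fraction of the values $k$, polylogarithmic time is possible with no slack in $k$. The same section shows that the $L_1$ and $L_\infty$ metrics never need slack, and that arbitrary disks admit every ratio below $1/2$.

Section~\ref{sec:lower} gives the reductions of Table~\ref{tbl:lower}. They indicate that neither relaxation in Theorem~\ref{thm:main} can be dropped, and that the ratio $1/2$ and the exponent $d-1$ are the right ones. The first of them proves a statement that~\cite{HLS22} obtains only under a conjecture. Section~\ref{sec:ext} covers higher dimensions and other metrics.

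We work in the real RAM. Input points and queries are assumed to be in general position, which can be simulated by symbolic perturbation. In the upper bounds $0<\eps,\delta\le1/2$. The notation $\Otilde$ hides polylogarithmic factors in $n$, and a subscript, as in $O_\eps$, hides a polynomial in the inverse of that parameter. We write $\alpha(n)$ for the inverse Ackermann function and $\gamma$ for an arbitrarily small positive constant.

\section{Range finding queries}
\label{sec:finding}

Our goal in this section is to find a disk centered at $q$ that contains about $k$ points and has a pivot on its boundary. We first narrow $P$ down to a list of $O(k)$ points, and then select the pivot from that list.

\subsection{Shallow cuttings}

We need shallow cuttings only through their conflict lists. Let $H$ be a set of non-vertical hyperplanes in $\R^D$. A \emph{$K$-cover} of $H$ is a family of subsets of $H$, called \emph{lists}, such that for every $x\in\R^{D-1}$ some list contains the $K$ lowest hyperplanes on the vertical line through $x$. Such a list \emph{serves} $x$. If $K\ge|H|$, the cover consists of the single list $H$.

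\begin{lemma}[\cite{Mat92,CT16}]
\label{lem:cover}
For every fixed $D$ there is a constant $a\ge1$ such that $n$ hyperplanes in $\R^D$ have, for every $K\le n$, a $K$-cover with at most $a(n/K)^{\floor{D/2}}$ lists of size at most $aK$.
\begin{enumerate}
\item[(i)] If $n/K=O(1)$, it can be built in $O(n)$ time, and a list serving a given point can be found in $O(1)$ time.
\item[(ii)] If $D\le3$, the covers for all powers of two $K$ can be built in $O(n\log n)$ total time, and a list serving a given point can be found in $O(\log n)$ time.
\end{enumerate}
\end{lemma}

To see the first part, recall that Matou\v{s}ek~\cite{Mat92} covers all points with at most $K$ hyperplanes below them by $O((n/K)^{\floor{D/2}})$ simplices, each crossed by at most $K$ hyperplanes. We may assume that each simplex contains such a point. Its list consists of the hyperplanes that cross it or pass below it. The simplex that reaches highest on the vertical line through $x$ gives a list that serves $x$. For the second part, Chan and Tsakalidis~\cite{CT16} use disjoint vertical prisms instead of simplices, so a list can be found by point location.

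We apply the lemma to points through the usual lifting. A point $p\in\R^d$ becomes the hyperplane $h_p(x)=|p|^2-2p\cdot x$ in $\R^{d+1}$. Since $h_p(q)=|p-q|^2-|q|^2$, a list that serves $q$ contains the $K$ points nearest to $q$. Other metrics have similar covers.

\begin{lemma}[\cite{KMRSS20,Liu20}]
\label{lem:covergen}
Fix $m\in\{1,2,\dots\}\cup\{\infty\}$. Given $n$ points in $\R^2$ and $K\le n$, one can compute in $\Otilde(n)$ expected time a family of $\Otilde(n/K)$ lists of size $O(K)$ with the following property. For every $q$, a list containing the $K$ nearest neighbors of $q$ in the $L_m$ metric can be found in $O(\log n)$ time.
\end{lemma}

\subsection{Finding a pivot}

The \emph{rank} of a point in a list $L$ is its position when $L$ is sorted by distance to $q$.

\begin{lemma}
\label{lem:pivot}
Let $L\subset\R^d$ and let $b\ge1$ be a constant. In $O_\delta(|L|)$ time we can select a set $N\subseteq L$ of $O(\delta^{-1}\log\delta^{-1})$ pivots and build a structure of size $O(|L|)$ for the following task. Given $q$ and $k$ with $\floor{(1+\delta)k}<|L|\le bk$, it finds in $O(\delta^{-2}\log^2\delta^{-1})$ time a pivot whose rank in $L$ lies between $k+1$ and $\floor{(1+\delta)k}+1$.
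\end{lemma}

\begin{proof}
Let $\zeta=\delta/(20b)$, so that $\zeta|L|<\delta k/16$. Let $A\subseteq L$ be a $\zeta$-approximation for balls: the fractions of $A$ and of $L$ in any ball differ by at most $\zeta$. Let $N\subseteq L$ be a $\zeta$-net for annuli: any difference of two concentric balls that contains more than $\zeta|L|$ points of $L$ contains a point of $N$. Such sets, of sizes $O(\zeta^{-2}\log\zeta^{-1})$ and $O(\zeta^{-1}\log\zeta^{-1})$, can be computed in $O_\delta(|L|)$ time~\cite{Mat95}.

Given a query, put $w=\floor{\delta k}$ and $e=\floor{\delta k/8}$, and sort $A\cup N$ by distance to $q$. For $p\in N$, take the fraction of $A$ within distance $|p-q|$ of $q$, multiply it by $|L|$, and round to the nearest integer $\rho(p)$. Before rounding, this value differs from the rank of $p$ by less than $\delta k/16$. If $\delta k<8$, then $\rho(p)$ therefore equals the rank. Otherwise the error is an integer smaller than $\delta k/16+1/2\le\delta k/8$. In both cases the error is at most $e$.

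We return any $p\in N$ with $k+1+e\le\rho(p)\le k+1+w-e$. Its rank lies in $[k+1,k+1+w]$, as required. To see that such a pivot exists, consider the points with rank in $[k+1+2e,k+1+w-2e]$. They are the points of $L$ in an annulus, and there are $w-4e+1>\delta k/2>\zeta|L|$ of them. One of them is thus in $N$, and it satisfies the condition.
\end{proof}

Now let $P\subset\R^2$. We build the $K$-covers of the lifted points for all powers of two $K<4n$, and apply Lemma~\ref{lem:pivot} with $b=4a$ to every list. Each cover has total size $O(n)$. For a query with $\floor{(1+\delta)k}<n$, we take the power of two $K\in[2k,4k)$ and find a list $L$ that serves $q$. Then $|L|\le4ak$. Since $\floor{(1+\delta)k}+1\le\min\{2k,n\}$, the points of rank at most $\floor{(1+\delta)k}+1$ are the same in $L$ as in $P$. This proves the following.

\begin{proposition}
\label{prop:finding}
Given a set $P$ of $n$ points in $\R^2$, we can compute in $O_\delta(n\log n)$ time a collection of pairs $(L,p)$ with $p\in L\subseteq P$ and $\sum_{(L,p)}|L|=O(n\,\delta^{-1}\log\delta^{-1}\log n)$. For every query $(q,k)$ with $\floor{(1+\delta)k}<n$, we can find in $O(\log n+\delta^{-2}\log^2\delta^{-1})$ time a pair $(L,p)$ such that
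\[
\{x\in L : |x-q|<|p-q|\}=\NN{k'}(q)\qquad\text{for some } k'\in[k,(1+\delta)k].
\]
\end{proposition}

\section{Range mode queries in the plane}
\label{sec:mode}

We begin by reducing approximate range mode queries to a decision problem. We then solve this problem for disks through a pivot (Section~\ref{sub:L2}), for squares (Section~\ref{sub:Linf}), and for arbitrary disks (Section~\ref{sub:disks}).

\subsection{Thresholds and witnesses}

For an integer $j\ge1$, write $j^+=j+\floor{\eps j/3}$. Following~\cite{BKMT05,HLS22}, we use a geometric sequence of \emph{thresholds}, namely $j_0=1$ and $j_{i+1}=j_i^++1$. We have $(1+\eps/3)j_i<j_{i+1}\le2j_i$, so $O(\eps^{-1}\log n)$ thresholds are at most $n$. For every fixed $D\ge1$,
\begin{equation}
\label{eq:sum}
\sum_i\frac{\min\{j_i,1/\eps\}^D}{j_i}\;\le\;\sum_{j\le1/\eps}j^{D-1}+\eps^{-D}\sum_{j_i>1/\eps}\frac1{j_i}\;=\;O(\eps^{-D}),
\end{equation}
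because the last sum is at most $\eps\sum_{i\ge0}(1+\eps/3)^{-i}=O(1)$.

A \emph{$(j,\beta)$-test} is a data structure that, given a range $Q$, either reports a color with at least $\beta j$ points in $Q$, or \emph{fails}. It may fail only if $f^*(P\cap Q)<j^+$. When $\beta=1$ we speak of a \emph{$j$-test}.

\begin{lemma}
\label{lem:search}
Given $(j_i,\beta)$-tests for all thresholds $j_i\le n$, a binary search on $i$ finds a $(1-\eps)\beta$-mode of $P\cap Q$ using $O(\log(\eps^{-1}\log n))$ tests.
\end{lemma}

\begin{proof}
If the test for $j_0=j_0^+=1$ fails, then $P\cap Q$ is empty. For the first threshold above $n$ we use the valid test that always fails. Maintaining a lower index that succeeds and an upper index that fails, we find an $i$ such that the test for $j_i$ reports a color $c$ and the test for $j_{i+1}$ fails. Then
\[
f^*(P\cap Q)\le j_{i+1}^+-1\le j_i+\eps j_i/3+\eps j_{i+1}/3\le(1+\eps)j_i,
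\]
and hence $f_c(P\cap Q)\ge\beta j_i\ge(1-\eps)\beta f^*(P\cap Q)$.
\end{proof}

By duality, a halfspace query asks about the hyperplanes below a query point. (Upper and lower halfspaces use separate structures.) A \emph{$j$-witness} for a set $H$ of hyperplanes in $\R^D$ is a non-vertical, possibly unbounded, $(D-1)$-simplex $\tau$, together with $j$ hyperplanes of $H$ that pass through or below every point of $\tau$. Any point vertically above a $j$-witness has at least $j$ hyperplanes below it. The next lemma gives a converse. It is a version of approximate levels~\cite{HKS17}, obtained by refining shallow cuttings as in~\cite{AHZ10}.

\begin{lemma}
\label{lem:witness}
A set $H$ of $n$ hyperplanes in $\R^D$ has a family of $O((n/j)^{\floor{D/2}}\min\{j,1/\eps\}^D)$ $j$-witnesses such that every point with at least $j^+$ hyperplanes below it lies above one of them. For $D\in\{2,3\}$, the families for all thresholds contain $O(n\eps^{-D})$ witnesses in total and can be computed in $O_\eps(n\log n)$ time.
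\end{lemma}

\begin{proof}
If $j^+>n$, the empty family suffices. Otherwise take a $K$-cover for the power of two $K\in[j^+,2j^+)$. For each list $L$, partition $\R^D$ into simplices whose interiors are crossed by at most $\floor{\eps j/3}$ hyperplanes of $L$. If $\eps j\ge3$, we use a cutting of size $O(\eps^{-D})$~\cite{Cha93}. If not, we triangulate the arrangement of $L$ into $O(j^D)$ simplices. Whenever a simplex has at least $j$ hyperplanes of $L$ below its entire interior, we make its non-vertical facets witnesses.

Suppose that $j^+$ hyperplanes pass below a point $z$. The list $L$ that serves the projection of $z$ then contains at least $j^+$ hyperplanes below $z$. At most $\floor{\eps j/3}$ of them cross the simplex $\sigma\ni z$ in the partition for $L$, so at least $j$ lie below $\sigma$. The downward ray from $z$ thus leaves $\sigma$ through a witness.

For $D\le3$ the total number of witnesses follows from~\eqref{eq:sum}. Given the covers, each threshold takes $O_\eps(n)$ time.
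\end{proof}

\subsection{The $L_2$ metric case}
\label{sub:L2}

We start with halfplanes. Here we can use the idea of~\cite{HLS22} of taking a lower envelope over all colors, and we can afford to store that envelope.

\begin{proposition}
\label{prop:halfplane}
A set of $n$ colored points in $\R^2$ can be stored in $O(n\,\alpha(n)\,\eps^{-2})$ space, after $O_\eps(n\log n)$ preprocessing time, so that a $(1-\eps)$-mode of any halfplane can be found in $O(\log n)$ time.
\end{proposition}

\begin{proof}
Dualize the points to lines and apply Lemma~\ref{lem:witness} to each color class separately. For each threshold $j$, compute the lower envelope of the $j$-witnesses of all colors, and label each of its edges with its color. The envelope of $s$ segments has complexity $O(s\,\alpha(s))$~\cite{SA95} and can be computed in $O(s\log s)$ time~\cite{Her89}. There are $O(n\eps^{-2})$ segments in total, and $O(n^2)$ for any one threshold, which gives the bounds on space and preprocessing.

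If the dual query point lies above an edge of the envelope for $j$, the color of that edge occurs at least $j$ times. Otherwise the point lies above no witness, and every color occurs fewer than $j^+$ times. This is a $j$-test, and it amounts to one search for the $x$-coordinate of the query point. The search of Lemma~\ref{lem:search} follows a path in a fixed binary tree with at most $n$ nodes, and always looks for the same $x$-coordinate. With fractional cascading~\cite{CG86} it takes $O(\log n)$ time in total.
\end{proof}

For $x\ne p$, let $\iota_p(x)=(x-p)/|x-p|^2$ denote the inversion centered at $p$, with $p$ moved to the origin.

\begin{lemma}
\label{lem:inversion}
For $p,q,x\in\R^d$ with $x\ne p$, we have $|x-q|<|p-q|$ if and only if $\iota_p(x)\cdot(q-p)>1/2$.
\end{lemma}

\begin{proof}
We have $|x-q|^2-|p-q|^2=|x-p|^2-2(x-p)\cdot(q-p)$. Divide by $2|x-p|^2$.
\end{proof}

\paragraph{The data structure.}
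We store the mode of $P$ and the structure of Proposition~\ref{prop:finding}. For every pair $(L,p)$, we store the colored point set $\iota_p(L\setminus\{p\})$ in the structure of Proposition~\ref{prop:halfplane}.

\paragraph{Answering a query.}
If $\floor{(1+\delta)k}\ge n$, we take $k'=n$ and return the mode of $P$. Otherwise we find a pair $(L,p)$ and query its structure with the halfplane $\{y : y\cdot(q-p)>1/2\}$. By Proposition~\ref{prop:finding} and Lemma~\ref{lem:inversion}, this halfplane contains exactly the images of the points in $\NN{k'}(q)$, for some $k'\in[k,(1+\delta)k]$. Summing the costs of Proposition~\ref{prop:halfplane} over all pairs gives our main result.

\begin{theorem}
\label{thm:main}
For $n$ colored points in $\R^2$, there is a deterministic data structure of size
\[
O\!\left(\frac{\log\delta^{-1}}{\eps^2\delta}\,n\,\alpha(n)\log n\right)
\]
that answers $(\eps,\delta)$-approximate chromatic $k$-NN queries in the $L_2$ metric in $O(\log n+\delta^{-2}\log^2\delta^{-1})$ time. It can be built in $O_{\eps,\delta}(n\log^2n)$ time.
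\end{theorem}

If $k$ is known in advance, one cover suffices, and both space and preprocessing time drop by a factor $\log n$. For constant $\delta$ the query time is optimal for algebraic decision trees, since the case $k=1$ with distinct colors is nearest neighbor search.

For a fixed $q$, the winning frequency is monotone in $k$, so it can grow quickly near only a few values of $k$. At all other values we can dispense with the slack.

\begin{corollary}
\label{cor:most}
Let $0<\mu\le1/2$. There is a data structure of size $\Otilde_{\eps,\mu}(n)$ and query time $O_{\eps,\mu}(\polylog n)$ with the following guarantee. For every $q\in\R^2$ and every $M\le n$, it returns a $(1-\eps)$-mode of $\NN{k}(q)$ itself for all but at most $\mu M$ of the values $k\in\{1,\dots,M\}$.
\end{corollary}

\begin{proof}
Let $J=\log_{1+\eps/2}n$, and use Theorem~\ref{thm:main} with parameters $\eps/2$ and $\delta=\mu/(2J)$. Given $k$, query with the largest integer $k_0$ such that $\floor{(1+\delta)k_0}\le k$. Then $1\le k_0\le k'\le k$. Moreover $(1+\delta)(k_0+1)\ge k+1$, so $k-k_0\le2\delta k$.

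Let $F(i)=f^*(\NN{i}(q))$. Call $i\ge2$ a \emph{jump} if $\floor{\log_{1+\eps/2}F(i)}>\floor{\log_{1+\eps/2}F(i-1)}$. There are at most $J$ jumps. If $(k_0,k]$ contains none, the reported color occurs at least $(1-\eps/2)F(k_0)\ge(1-\eps)F(k)$ times in $\NN{k}(q)$. A jump $i\in(k_0,k]$ with $k\le M$ satisfies $0\le k-i<\floor{2\delta M}$. Hence at most $2\delta MJ=\mu M$ values of $k$ are affected by a jump.
\end{proof}

\subsection{The $L_\infty$ metric case}
\label{sub:Linf}

For the $L_\infty$ metric, the square centered at $q$ that contains exactly $\NN{k}(q)$ can be found in $O(\log^2n)$ time with $O(n\log n)$ space~\cite{HLS22}. Only the range mode query is slow. We replace witness simplices by rectangles, so that a test becomes an orthogonal range query. The rectangles play the role of an Mnet~\cite{MR17}.

\begin{lemma}
\label{lem:rect}
For $n$ points in $\R^2$ and an integer $j$, we can compute in $\Otilde_\eps(n)$ expected time a family of $\Otilde((n/j)\min\{j,1/\eps\}^4)$ axis-parallel rectangles, each containing at least $j$ points, such that every axis-parallel square with at least $j^+$ points contains one of them.
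\end{lemma}

\begin{proof}
Assume $j^+\le n$, and take the lists of Lemma~\ref{lem:covergen} for $K=j^+$. Let $g=\floor{\eps j/12}+1$. In each list $L$, mark every $g$-th $x$-coordinate and every $g$-th $y$-coordinate in sorted order. The marked coordinates define $O(\min\{j,1/\eps\}^4)$ closed, possibly degenerate, rectangles. We keep those that contain at least $j$ points of $L$.

Let $Q$ be a square with at least $j^+$ points, and let $L$ be a list containing the $j^+$ points nearest to its center. Then $|L\cap Q|\ge j^+\ge g$, so both coordinate ranges of $Q$ contain a marked coordinate. Move each side of $Q$ inward to the first marked coordinate. This loses at most $4(g-1)\le\floor{\eps j/3}$ points of $L$, so the resulting rectangle was kept.
\end{proof}

To obtain a $j$-test, we apply the lemma to each color class and search for a rectangle of any color inside the query square. Containment of rectangles is dominance in $\R^4$. In $\R^3$, a dominated point among $s$ points can be found in $O(\log s)$ time with $O(s)$ space~\cite{Afs08}. A binary tree on the fourth coordinate multiplies both bounds by $O(\log s)$. By~\eqref{eq:sum}, all tests together store $\Otilde(n\eps^{-4})$ rectangles. We now apply Lemma~\ref{lem:search}. The $L_1$ metric follows by a rotation.

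\begin{theorem}
\label{thm:Linf}
For $n$ colored points in $\R^2$, we can build in $\Otilde_\eps(n)$ expected time a data structure of size $\Otilde(n\eps^{-4})$ that finds a $(1-\eps)$-mode of any axis-parallel square in $O(\log^2n\log(\eps^{-1}\log n))$ worst-case time. The same bounds hold for $(\eps,0)$-approximate chromatic $k$-NN queries in the $L_\infty$ and $L_1$ metrics.
\end{theorem}

\subsection{Arbitrary disks}
\label{sub:disks}

A disk that is specified by the query need not pass through a pivot. After lifting, a test must decide whether a point in $\R^3$ lies above one of many witness triangles. This is the step that costs $\Otilde(n^{1/2})$ time in~\cite{HLS22}. We show that at the price of a factor two, a triangle can be replaced by planes that are restricted only in the $x$-direction. A \emph{strip} $(I,g)$ is the part of a non-vertical plane $z=g(x,y)$ with $x$ in an interval $I$.

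\begin{lemma}
\label{lem:strip}
Let $\tau$ be a $j$-witness in $\R^3$, and let $S$ be its set of $j$ planes. In $O(j)$ time we can compute $O(1)$ strips such that
\begin{enumerate}
\item[(i)] every point above $\tau$ lies above one of the strips, and
\item[(ii)] every point above one of the strips lies above at least $j/2$ planes of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By subtracting one affine function from all planes, we may assume that $\tau$ lies in the plane $z=0$. Cut $\tau$ at the $x$-coordinates of its vertices. Each of the $O(1)$ pieces has the form $\{(x,y) : x\in I,\ y^-(x)\le y\le y^+(x)\}$. Here $y^-\le y^+$ on $I$, and each of the two functions is affine or infinite. We view every $h\in S$ as an affine function of $(x,y)$; it is non-positive on the piece. Let $s_h=\partial h/\partial y$, and let $s$ be a median element of these $j$ slopes.

If $s>0$, then $y^+$ is finite, since a function of positive slope is non-positive on the piece. In this case let $y_0=y^+$. If $s<0$, then similarly $y^-$ is finite, and we let $y_0=y^-$. If $s=0$, let $y_0(x)$ be any real number between $y^-(x)$ and $y^+(x)$. In each case
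\[
g(x,y)=s\cdot(y-y_0(x))
\]
is an affine function that is non-positive on the piece. The strips $(I,g)$ therefore satisfy~(i).

For $x\in I$, the point $(x,y_0(x))$ belongs to the piece. So for every $y\in\R$ and $h\in S$,
\[
h(x,y)=h(x,y_0(x))+s_h\,(y-y_0(x))\le s_h\,(y-y_0(x)).
\]
If $y\ge y_0(x)$, the right-hand side is at most $g(x,y)$ for all $h$ with $s_h\le s$. If $y<y_0(x)$, this holds for all $h$ with $s_h\ge s$. Either set has at least $j/2$ elements, which proves~(ii).
\end{proof}

For each threshold $j$, we compute the $j$-witnesses of each color class and convert them to strips. We store the $t$ resulting strips in a segment tree on their intervals. Each node holds the lower envelope of the planes assigned to it, which has linear complexity, prepared for point location. This takes $O(t\log t)$ space and $O(t\log^2t)$ time. Inspecting the $O(\log t)$ nodes on the search path of a query point finds a strip below it, if there is one, in $O(\log^2t)$ time. By Lemmas~\ref{lem:witness} and~\ref{lem:strip} this is a $(j,1/2)$-test, and there are $O(n\eps^{-3})$ strips in total. Lemma~\ref{lem:search} now gives the following.

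\begin{theorem}
\label{thm:disks}
For $n$ colored points in $\R^2$, we can build in $O_\eps(n\log^2n)$ time a data structure of size $O(n\eps^{-3}\log n)$ that finds a $\frac{1-\eps}{2}$-mode of any disk in $O(\log^2n\log(\eps^{-1}\log n))$ time. The same holds for halfspaces in $\R^3$.
\end{theorem}

\section{Lower bounds}
\label{sec:lower}

We now examine whether the restrictions in these results are necessary. The statements in this section are reductions. They show that an improvement would carry over to one of three well-studied problems.
\begin{itemize}
\item \emph{Halfspace range counting.} With near-linear space, the standard query time in $\R^d$ is about $n^{1-1/d}$. The weighted problem has a matching lower bound over integral semigroups~\cite{AMX12}.
\item \emph{Incidence queries}, the online form of Hopcroft's problem. Here we store $n$ hyperplanes in $\R^D$ and ask whether a query point lies on one of them. In the partition graph model, polylogarithmic query time requires $\tilde\Omega(n^D)$ preprocessing, and near-linear preprocessing forces $\tilde\Omega(n^{1-1/D})$ query time~\cite{Eri97}.
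\item \emph{Exact range mode queries in arrays.} A total of $n$ such queries on an array of length $O(n)$ suffice to multiply two $\sqrt n\times\sqrt n$ Boolean matrices~\cite{CDLMW14}.
\end{itemize}
The metric is Euclidean throughout. As in the upper bounds, we allow symbolic perturbations. Where several points share a location, their relative order does not matter, so they may be perturbed arbitrarily.

\paragraph{Exact queries and range counting.}
Van der Horst et al.\ conjecture that range mode queries are as hard as range counting, and deduce that the same would hold for chromatic $k$-NN queries. The latter statement holds without the conjecture.

\begin{theorem}
\label{thm:lbexact}
A range counting query with a ball on $n$ points in $\R^d$ reduces to $O(\log^2n)$ exact chromatic $k$-NN queries on $O(\log n)$ fixed sets, each with $4n$ points and two colors.
\end{theorem}

\begin{proof}
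Number the points in binary, and build one set for each bit position. In this set, replace every point $p$ by the four points $p+t\xi e_1$ for $t=0,1,2,3$, where $\xi>0$ is infinitesimal. Color them red, blue, blue, red if the bit of $p$ is $1$, and blue, red, red, blue otherwise. When sorted by distance to $q$, the four points are consecutive and appear in this order or its reverse. The $4k-3$ nearest points thus consist of $k-1$ balanced groups and one endpoint of the group of the $k$-th nearest neighbor. Their mode reveals the bit of that neighbor. So $O(\log n)$ queries identify the $k$-th nearest neighbor of $q$, and a binary search on $k$ counts the points in any ball centered at $q$.
\end{proof}

\paragraph{Both relaxations are needed.}
The next two reductions use the pivot construction in reverse. Given $P\subset\R^d$, fix a simplex that contains $P$ in its interior. A halfspace $Q$ that contains all $d+1$ vertices contains $P$, and we precompute the answer for this case. Otherwise $Q$ misses a vertex, and we use a point set built for that vertex. With the vertex as the origin $o$, we can write $Q=\{y : y\cdot q>1/2\}$ for some $q$. The map $\iota_o$ is an involution. By Lemma~\ref{lem:inversion}, a point $y\in P$ lies in $Q$ if and only if $\iota_o(y)$ is closer to $q$ than $o$ is.

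\begin{theorem}
\label{thm:lbcount}
Fix $\eps<1$. A halfspace range counting query on $n$ points in $\R^d$ reduces to $O(\log n)$ $(\eps,0)$-approximate chromatic $k$-NN queries on one of $d+1$ fixed sets of $O(n)$ points.
\end{theorem}

\begin{proof}
Let $w=\floor{1/(1-\eps)}+1$. Place $w$ red points at $o$. At $\iota_o(y)$, for each $y\in P$, place $w$ points that each have a color of their own. Let $t=|P\cap Q|$, and query with $k=wi$, where $1\le i\le n+1$. If $i\le t$, then $\NN{k}(q)$ has no red point, so the answer is not red. If $i>t$, then $\NN{k}(q)$ contains all $w$ red points. Every other color occurs at most once, and $1<(1-\eps)w$, so the answer is red. A binary search on $i$ finds $t$.
\end{proof}

\begin{lemma}
\label{lem:lbmode}
Fix $0\le\eps<1$ and $0\le\delta\le1$. Finding a $(1-\eps)$-mode of a halfspace among $n$ colored points in $\R^d$ reduces to a single $(\eps,\delta)$-approximate chromatic $k$-NN query on one of $d+1$ fixed sets of $O(n)$ points. The value of $k$ is known in advance.
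\end{lemma}

\begin{proof}
Again let $w=\floor{1/(1-\eps)}+1$. For each $y\in P$, place $w$ points with the color of $y$ at $\iota_o(y)$. At $o$, place $2wn$ points that each have a new color. Let $k=wn$. For every $k'\in[k,2k]$, the set $\NN{k'}(q)$ consists of all copies of the points in $P\cap Q$ and some points at $o$. If $P\cap Q$ is not empty, the largest frequency is at least $w$, so no new color is a $(1-\eps)$-mode. The answer is therefore a $(1-\eps)$-mode of $P\cap Q$.
\end{proof}

If we place the $i$-th entry of an array at $(i,i^2)$, every subarray is cut off by a halfplane. The case $\eps=0$ of Lemma~\ref{lem:lbmode}, together with~\cite{CDLMW14}, then gives the following.

\begin{theorem}
\label{thm:lbbmm}
Fix $\delta\le1$. Suppose that $(0,\delta)$-approximate chromatic $k$-NN queries on $n$ points in $\R^2$ take $Q(n)$ time after $T(n)$ preprocessing time. Then two $\sqrt n\times\sqrt n$ Boolean matrices can be multiplied in $O(T(O(n))+n\,Q(O(n))+n)$ time.
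\end{theorem}

\paragraph{Relations to incidence queries.}
The last reduction accounts for the ratio in Theorem~\ref{thm:disks}, and for the space bound in Theorem~\ref{thm:highdim} below.

\begin{theorem}
\label{thm:lbinc}
Fix $\eps<1/2$ and $\delta\le1$.
\begin{enumerate}
\item[(i)] An incidence query on $n$ hyperplanes in $\R^{d-1}$ reduces to a single $(\eps,\delta)$-approximate chromatic $k$-NN query on one of $d+1$ fixed sets of $O(n)$ points in $\R^d$.
\item[(ii)] An incidence query on $n$ lines in $\R^2$ reduces to finding a $(1-\eps)$-mode of one disk among $2n$ fixed points in $\R^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a hyperplane $v\cdot x=t$ in $\R^{d-1}$, let $u$ be the unit vector in direction $(v,t)\in\R^d$. Give the two points $u$ and $-u$ a color of their own. For a query point $x$, consider the closed halfspace $Q=\{y : y\cdot(x,-1)\ge0\}$, enlarged infinitesimally. It contains both $u$ and $-u$ if $x$ lies on the hyperplane, and exactly one of them otherwise. If $x$ lies on some hyperplane, the largest frequency in $Q$ is $2$. Since $2(1-\eps)>1$, every $(1-\eps)$-mode then names a hyperplane through $x$. It thus suffices to check the one hyperplane whose color is reported. Lemma~\ref{lem:lbmode} now gives~(i).

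For~(ii), let $d=3$ and project the unit sphere stereographically from $(0,0,1)$. This is not one of our points, because $v\ne0$. The inverse projection maps $z\in\R^2$ to $(2z,|z|^2-1)/(|z|^2+1)$. So $Q$ becomes the set where $2z\cdot x-|z|^2+1\ge0$, which is the disk with center $x$ and radius $\sqrt{1+|x|^2}$.
\end{proof}

In particular, an analogue of Theorem~\ref{thm:main} in $\R^3$ with near-linear preprocessing would solve Hopcroft's problem in the plane in near-linear time.

\section{Extensions}
\label{sec:ext}

Pivots are useful beyond the Euclidean plane. In this section $\eps$ and $\delta$ are constants.

\subsection{Higher dimensions}

Let $d\ge3$. A pivot reduces balls in $\R^d$ to halfspaces in $\R^d$. In the dual, a test is then a vertical ray shooting query, which is essentially a search in $\R^{d-1}$.

\begin{lemma}
\label{lem:ray}
Given $s$ non-vertical $(d-1)$-simplices in $\R^d$, we can build in $O(s^{d-1+\gamma})$ expected time a structure of size $O(s^{d-1+\gamma})$ that finds a simplex vertically below a query point, if there is one, in $O(\polylog s)$ time.
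\end{lemma}

\begin{proof}
We use a standard multi-level structure. A simplex lies below $z$ if and only if the projection of $z$ lies in at most $d$ given halfspaces of $\R^{d-1}$, and $z$ lies above the supporting hyperplane. For each of the first $d$ conditions we use a tree of $(1/r)$-cuttings in $\R^{d-1}$, where $r$ is a large constant. Each cell recurses on the halfspaces whose boundaries cross it, and passes the halfspaces that contain it to the next level. The last level finds the lowest hyperplane on a vertical line, in $O(\log s)$ time and with $S_0(s)=O(s^{\floor{d/2}+\gamma})$ space and expected preprocessing time~\cite{Cla88}. The other levels satisfy $S_i(s)\le O(r^{d-1})\,(S_i(s/r)+S_{i-1}(s))$, which solves to $O(s^{d-1+\gamma})$. Each level multiplies the query time by $O(\log s)$.
\end{proof}

\paragraph{Range mode queries.}
For $d\ge4$, a large color class may have superlinearly many witnesses, so we cannot apply Lemma~\ref{lem:ray} to all of them. However, there are few large classes. By the pigeonhole principle, a test on these classes needs to look only at a small fraction of their hyperplanes.

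\begin{proposition}
\label{prop:halfspace}
For $n$ colored points in $\R^d$, we can build in $O(n^{d-1+\gamma})$ expected time a data structure of size $O(n^{d-1+\gamma})$ that finds a $(1-\eps)$-mode of any halfspace in $O(\polylog n)$ time.
\end{proposition}

\begin{proof}
There are $O(\log n)$ thresholds, so by Lemma~\ref{lem:search} it suffices to build a $j$-test for a set $H$ of $n$ colored hyperplanes. Let $B$ be a large constant. A color is \emph{light} if it has at most $Bj^+$ hyperplanes in $H$, and \emph{heavy} otherwise. By Lemma~\ref{lem:witness}, each light color has $O(1)$ witnesses. We store these $O(n)$ witnesses using Lemma~\ref{lem:ray}.

Let $H'$ be the set of hyperplanes with a heavy color, and suppose that it is not empty. Then $n>B$, so $K=\lceil n/B\rceil\le2n/B$. There are fewer than $n/(Bj^+)$ heavy colors, and hence any $K$ hyperplanes of $H'$ include $j^+$ of the same color. Take a $K$-cover of $H'$. It has at most $aB^{\floor{d/2}}$ lists, each of size at most $2an/B$. We build a $j$-test on each list recursively, classifying colors anew within the list.

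To test a point $z$, we first search for a witness of a light color below it. If there is none, we recurse into a list $L$ that serves the projection of $z$, or fail if $H'$ is empty. Any reported color has at least $j$ hyperplanes below $z$. Conversely, suppose that some color has $j^+$ hyperplanes below $z$. If it is light, we find a witness. If it is heavy, there are two cases. When at most $K$ hyperplanes of $H'$ pass below $z$, they all belong to $L$. Otherwise the $K$ lowest ones belong to $L$, pass below $z$, and include $j^+$ of one color. In both cases some color has $j^+$ hyperplanes of $L$ below $z$, so the recursive test succeeds.

The space and preprocessing time satisfy
\[
S(n)\le aB^{\floor{d/2}}\,S(2an/B)+O(n^{d-1+\gamma}).
\]
For large $B$ we have $aB^{\floor{d/2}}(2a/B)^{d-1+\gamma}\le1/2$, and so $S(n)=O(n^{d-1+\gamma})$. A query follows one path of length $O(\log n)$.
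\end{proof}

\paragraph{Range finding queries.}
We lift $P$ to $\R^{d+1}$ and build a tree of lists, again for a large constant $B$. The root holds $P$, and a node at depth $i$ holds at most $n_i=n(2a/B)^i$ points. If $n_i\ge B$, the children of the node are the lists of an $\lceil n_i/B\rceil$-cover of its points. There are at most $aB^{\lceil d/2\rceil}$ children. For each list $L$ in the tree we select $O(1)$ pivots, using Lemma~\ref{lem:pivot} with $b=2B$. For each pivot $p$ we store $\iota_p(L\setminus\{p\})$ using Proposition~\ref{prop:halfspace}.

Queries with $\floor{(1+\delta)k}\ge n$ return the mode of $P$. Any other query starts at the root and moves to a child that serves $q$ as long as $n_i\ge2Bk$. Each step retains the $2k$ nearest neighbors of $q$. After $O(\log n)$ steps we reach a list of at most $2Bk$ points that contains the $\min\{2k,n\}$ nearest neighbors. There we find a pivot and ask one halfspace query, exactly as in Section~\ref{sub:L2}. Since $\lceil d/2\rceil\le d-1$, for large $B$ the total space and preprocessing time are
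\[
\sum_{i\ge0}\bigl(aB^{\lceil d/2\rceil}\bigr)^i\cdot O\bigl(n_i^{d-1+\gamma}\bigr)=O(n^{d-1+\gamma}).
\]

\begin{theorem}
\label{thm:highdim}
Fix $d\ge3$ and $\eps,\delta,\gamma>0$. For $n$ colored points in $\R^d$, we can build in $O(n^{d-1+\gamma})$ expected time a data structure of size $O(n^{d-1+\gamma})$ that answers $(\eps,\delta)$-approximate chromatic $k$-NN queries in the $L_2$ metric in $O(\polylog n)$ time.
\end{theorem}

By Theorem~\ref{thm:lbinc}, an exponent below $d-1$ for $\eps<1/2$ would give the same improvement for incidence queries in $\R^{d-1}$.

\subsection{General $L_m$ metrics}

Let $\|\cdot\|$ be the $L_m$ norm in the plane, for a fixed integer $m\ge2$. We assume that operations on algebraic curves of constant degree take constant time. The proof of Lemma~\ref{lem:pivot} only needs balls to be semialgebraic sets of constant complexity. With Lemma~\ref{lem:covergen}, Proposition~\ref{prop:finding} therefore carries over, with total list size $\Otilde(n)$.

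In place of inversion, we use polar coordinates around the pivot $p$. Write $q=p+ru$ with $\|u\|=1$. For a point $x\ne p$, the function $r\mapsto\|p+ru-x\|-r$ is continuous and, by the triangle inequality, non-increasing. So there is a value $\phi_x(u)\in(0,\infty]$ such that
\[
\|x-q\|<\|p-q\|\quad\Longleftrightarrow\quad r>\phi_x(u).
\]
Each $\phi_x$ is a semialgebraic function of constant complexity in one variable, the direction $u$. As before, a query asks about the curves below a point $(u,r)$ in a two-dimensional arrangement.

We build a $j$-test for a pair $(L,p)$ as follows. Let $\lambda=C\eps^{-2}\log n$ for a large constant $C$. If $j\le\lambda$, keep all points of $L\setminus\{p\}$ and put $\ell=j$. Otherwise keep each point independently with probability $\lambda/j$, and put $\ell=\lceil(1+\eps/8)\lambda\rceil$. In the second case $j^+\ge(1+\eps/4)j$. Balls define only $n^{O(1)}$ distinct subsets, so by the Chernoff and union bounds the following holds with high probability, simultaneously for all tests, balls, and colors. A color with fewer than $j$ points of $L\setminus\{p\}$ in the ball has fewer than $\ell$ kept points in it, and a color with at least $j^+$ such points has at least $\ell$ kept points in it.

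Let $\psi_c(u)$ be the $\ell$-th smallest value $\phi_x(u)$ among the kept points $x$ of color $c$, or $\infty$ if there are too few. Checking whether $r>\min_c\psi_c(u)$ is then a $j$-test. The first $\ell$ levels in an arrangement of $s$ such curves have complexity $\Otilde(\ell s)$~\cite{CS89,SA95}. Since $\ell=O(\log n)$, they can be computed in $\Otilde(s)$ time by divide and conquer. The functions $\psi_c$ thus consist of $\Otilde(|L|)$ arcs in total, and their lower envelope has size $\Otilde(|L|)$ and can be computed in that time~\cite{SA95}. We link the envelopes of all thresholds by fractional cascading, as in Proposition~\ref{prop:halfplane}.

\begin{theorem}
\label{thm:Lm}
Fix an integer $m\ge2$ and $\eps,\delta>0$. For $n$ colored points in $\R^2$, we can build in $\Otilde(n)$ expected time a data structure of size $\Otilde(n)$ and query time $O(\log n)$ that, with high probability, correctly answers all $(\eps,\delta)$-approximate chromatic $k$-NN queries in the $L_m$ metric.
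\end{theorem}

\section{Concluding Remarks}

In the plane, an approximate $k$-NN classifier can be as fast as a nearest neighbor query and almost as small, for every $k$ and any number of classes. For the Euclidean metric this takes a little slack in both the number of voters and the winning frequency. Our reductions explain why neither kind of slack should suffice alone, but they are not unconditional lower bounds.

Several questions remain. We have not improved the query time for exact queries, and we have proved only the consequence of the conjecture of~\cite{HLS22} for chromatic $k$-NN queries, not the conjecture itself. We do not know whether Theorem~\ref{thm:main} holds with linear space, or whether ratio exactly $1/2$ is attainable in Theorem~\ref{thm:disks}. For $d\ge3$ and near-linear space, Theorem~\ref{thm:lbinc} suggests $n^{1-1/(d-1)}$ as the query time to aim for.

\begin{thebibliography}{99}
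\small

\bibitem{Afs08} P.~Afshani. On dominance reporting in 3D. In \emph{Proc.\ ESA}, 2008.

\bibitem{ACBW23} P.~Afshani, P.~Cheng, A.~Basu Roy, and Z.~Wei. On range summary queries. In \emph{Proc.\ ICALP}, 2023. arXiv:2305.03180.

\bibitem{AHZ10} P.~Afshani, C.~Hamilton, and N.~Zeh. A general approach for cache-oblivious range reporting and approximate range counting. \emph{Computational Geometry}, 43(8):700--712, 2010.

\bibitem{AMX12} S.~Arya, D.~M. Mount, and J.~Xia. Tight lower bounds for halfspace range searching. \emph{Discrete \& Computational Geometry}, 47(4):711--730, 2012.

\bibitem{BKMT05} P.~Bose, E.~Kranakis, P.~Morin, and Y.~Tang. Approximate range mode and range median queries. In \emph{Proc.\ STACS}, pages 377--388, 2005.

\bibitem{CDLMW14} T.~M. Chan, S.~Durocher, K.~G. Larsen, J.~Morrison, and B.~T. Wilkinson. Linear-space data structures for range mode query in arrays. \emph{Theory of Computing Systems}, 55:719--741, 2014.

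\bibitem{CT16} T.~M. Chan and K.~Tsakalidis. Optimal deterministic algorithms for 2-d and 3-d shallow cuttings. \emph{Discrete \& Computational Geometry}, 56(4):866--881, 2016.

\bibitem{Cha93} B.~Chazelle. Cutting hyperplanes for divide-and-conquer. \emph{Discrete \& Computational Geometry}, 9:145--158, 1993.

\bibitem{CG86} B.~Chazelle and L.~J. Guibas. Fractional cascading: I. A data structuring technique. \emph{Algorithmica}, 1:133--162, 1986.

\bibitem{Cla88} K.~L. Clarkson. A randomized algorithm for closest-point queries. \emph{SIAM Journal on Computing}, 17(4):830--847, 1988.

\bibitem{CS89} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete \& Computational Geometry}, 4:387--421, 1989.

\bibitem{CH67} T.~Cover and P.~Hart. Nearest neighbor pattern classification. \emph{IEEE Transactions on Information Theory}, 13(1):21--27, 1967.

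\bibitem{EHMNS19} H.~El-Zein, M.~He, J.~I. Munro, Y.~Nekrich, and B.~Sandlund. On approximate range mode and range selection. In \emph{Proc.\ ISAAC}, 2019. arXiv:1907.08579.

\bibitem{Eri97} J.~Erickson. Space-time tradeoffs for emptiness queries. In \emph{Proc.\ SoCG}, 1997. Journal version in \emph{SIAM Journal on Computing}, 29(6):1968--1996, 2000.

\bibitem{HKS17} S.~Har-Peled, H.~Kaplan, and M.~Sharir. Approximating the $k$-level in three-dimensional plane arrangements. In \emph{A Journey Through Discrete Mathematics}, pages 467--503. Springer, 2017.

\bibitem{Her89} J.~Hershberger. Finding the upper envelope of $n$ line segments in $O(n\log n)$ time. \emph{Information Processing Letters}, 33(4):169--174, 1989.

\bibitem{HLS22} T.~van der Horst, M.~L\"offler, and F.~Staals. Chromatic $k$-nearest neighbor queries. In \emph{Proc.\ ESA}, pages 67:1--67:14, 2022. arXiv:2205.00277.

\bibitem{KMRSS20} H.~Kaplan, W.~Mulzer, L.~Roditty, P.~Seiferth, and M.~Sharir. Dynamic planar Voronoi diagrams for general distance functions and their algorithmic applications. \emph{Discrete \& Computational Geometry}, 64:838--904, 2020.

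\bibitem{Liu20} C.-H. Liu. Nearly optimal planar $k$ nearest neighbors queries under general distance functions. In \emph{Proc.\ SODA}, pages 2842--2859, 2020. arXiv:1805.02066.

\bibitem{Mat92} J.~Matou\v{s}ek. Reporting points in halfspaces. \emph{Computational Geometry}, 2(3):169--186, 1992.

\bibitem{Mat95} J.~Matou\v{s}ek. Approximations and optimal geometric divide-and-conquer. \emph{Journal of Computer and System Sciences}, 50(2):203--208, 1995.

\bibitem{MNSW00} D.~M. Mount, N.~S. Netanyahu, R.~Silverman, and A.~Y. Wu. Chromatic nearest neighbor searching: A query sensitive approach. \emph{Computational Geometry}, 17:97--119, 2000.

\bibitem{MR17} N.~H. Mustafa and S.~Ray. $\eps$-Mnets: Hitting geometric set systems with subsets. \emph{Discrete \& Computational Geometry}, 57(3):625--640, 2017.

\bibitem{SA95} M.~Sharir and P.~K. Agarwal. \emph{Davenport--Schinzel Sequences and Their Geometric Applications}. Cambridge University Press, 1995.

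\end{thebibliography}

\end{document}
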